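# A short proof of the Hamilton-type gradient estimate for $u_t=\Delta u^m$ for all exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun and Yang proved a local gradient estimate for a power of any bounded positive solution of the porous medium or fast diffusion equation under a lower Ricci bound. We give a short proof that treats all $m>0$ at once. It consists of one maximum principle computation, two ordinary differential inequalities, and scaling. It uses no De Giorgi or Moser iteration, no heat kernel bound, and no Hölder or Harnack estimate.

## 1. Introduction

**Theorem.** Let $m>0$ and $n\ge2$. There are positive constants $\beta=\beta(m,n)$ and $C=C(m,n)$ with the following property. Let $(M,g)$ be a complete Riemannian $n$-manifold with $\operatorname{Ric}\ge-k$, where $k\ge0$. Let $u\in C^{2,1}_{\rm loc}$ satisfy
$$
u_t=\Delta u^m,\qquad 0<u\le A\qquad\text{in }B_{2R}(x_0)\times(t_0-T,t_0].
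$$
Then
$$
\sup_{B_R(x_0)\times(t_0-T/2,\,t_0]}|\nabla u^\beta|\le CA^\beta\left(\frac1R+\sqrt k+\frac{A^{(1-m)/2}}{\sqrt T}\right).
$$

### Previous results

For the heat equation, estimates of this type are due to Hamilton [4] and, in local form, to Souplet and Zhang [11]. For $m\ne1$, direct maximum principle arguments give spatial gradient bounds in restricted ranges. Examples are $1-\frac4{n+3}<m<1$ (Xu [13]) and $1<m<1+\frac1{\sqrt{n-1}}$ (Huang, Xu and Zeng [6]). Xu also treated every $m>1$ under a pinching condition on the range of $u$. In $\mathbb R^n$, the closely related Hölder theory was developed by De Giorgi methods; see [3, 8].

The theorem above is due to Sun and Yang [12, Theorems 1.1 and 1.2], who state it for $m>1$ and for $0<m<1$. To my knowledge, theirs is the only previous proof. Before a final stopping argument, it uses:

1. a De Giorgi iteration, with different energy estimates for $m>1$ and $m<1$;
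2. a Gaussian lower bound for the Dirichlet heat kernel of an operator with measurable, time-dependent coefficients;
3. the De Giorgi–Nash–Moser Hölder estimate for such operators;
4. two maximum principle computations for the pressure, one for each range of $m$.

### What is new

The contribution of this paper is the proof. It removes items 1–3 and replaces item 4 by a single shorter computation. The only quantitative results quoted are Bochner's formula, Laplacian comparison and the local Sobolev inequality. All three are also used in [12]. As in [12], the exponent $\beta$ is not optimized.

The idea is to normalize $0<u<1$ and work with
$$
v=1-u^m .
$$
Then $(1-u)_t=\Delta v$, and $v$ is comparable to $1-u$ for every $m>0$, even where $u$ is close to zero. Suppose that $v\le\delta$ on a cylinder and that $v$ is much smaller than $\delta$ at its centre.

- By the maximum principle, $v$ is very small on a ball around the centre (Lemma 1).
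- By integration by parts, $v$ was very small in $L^1$ on a larger ball at an earlier time (Lemma 2).
- The amount by which $u^m$ lies below an explicit barrier then vanishes after a short time (Lemma 3).

These three facts give $v\le\delta$ on the doubled cylinder. The assumption $v\le\delta$ therefore reproduces itself. By continuity it holds on tiny cylinders, so it holds on a cylinder of definite size.

### Borrowed ideas

Lemma 1 applies the auxiliary function of Souplet and Zhang [11] to $v$. That pinching makes such computations work is known from [13]. Lemma 2 is a local mass estimate in the spirit of Herrero and Pierre [5], with a weight of the kind used by Krylov and Safonov [7]. Lemma 3 combines truncation by a barrier, as in [2], with the energy method for finite-time extinction [1]. The last step is the stopping argument of [12], written as a rescaling.

## 2. Preliminaries

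The letters $c,C$ denote positive constants that depend only on $m$ and $n$. A *solution on a set* is a smooth positive solution of $u_t=\Delta u^m$ in a neighbourhood of that set. We always write $v=1-u^m$.

For $\alpha>0$ and $0\le s\le1$ we have the elementary inequality
$$
\min(1,\alpha)(1-s)\le1-s^\alpha\le\max(1,\alpha)(1-s).\tag{1}
$$
In particular, $c(1-u)\le v\le C(1-u)$ when $0<u<1$.

**Scaling.** If $u$ is a solution for the metric $g$ and $U,r>0$, then
$$
\tilde u(x,t)=U^{-1}u(x,U^{1-m}r^2t)\quad\text{is a solution for}\quad\tilde g=r^{-2}g.\tag{2}
$$
The bound $\operatorname{Ric}\ge-k$ becomes $\operatorname{Ric}\ge-kr^2$. At corresponding points,
$$
|\nabla\tilde u^\beta|_{\tilde g}=rU^{-\beta}|\nabla u^\beta|_g.
$$

**Geometry.** Until the last step of the proof, $M$ is complete and $\operatorname{Ric}\ge-1$. Fix $o\in M$ and put
$$
d=\operatorname{dist}(o,\cdot),\qquad B_r=B_r(o),\qquad Q_r=\overline B_r\times[-r^2,0],\qquad\zeta=(1-d^2)_+ .
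$$
Integrals are taken over $B_1$, with the volume normalized so that $B_1$ has measure one. Besides Bochner's formula, we use two standard facts.

*Laplacian comparison* [10, Chapter I]. We have $\Delta d\le(n-1)/d+\sqrt{n-1}$. Hence $\Delta d^2\le3n$ in $B_1$, both in the sense of upper barriers and in the sense of distributions.

*Sobolev inequality* [9, Theorem 3.1]. There is $\chi=\chi(n)>1$ such that every Lipschitz function $z$ with compact support in $B_1$ satisfies
$$
\Big(\int|z|^{2\chi}\Big)^{1/\chi}\le C\int\big(|\nabla z|^2+z^2\big).\tag{3}
$$

We record one consequence of Laplacian comparison. Let $0<a\le1$ and $\xi=(a-d^2)_+$. For every Lipschitz function $\varphi\ge0$ on $\overline B_1$,
$$
-\int\langle\nabla\varphi,\nabla\xi^2\rangle
=2\int\langle\nabla(\xi\varphi),\nabla d^2\rangle+8\int_{\{\xi>0\}}d^2\varphi
\ \ge\int_{\{\xi>0\}}(8a-10n\xi)\,\varphi .\tag{4}
$$
Here we used $d^2=a-\xi$ on $\{\xi>0\}$ and $6n+8\le10n$.

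## 3. Three lemmas

**Lemma 1.** There is $\delta=\delta(m,n)\in(0,\frac13]$ with the following property. If $0<r\le1$ and $u$ is a solution on $Q_r$ with $0<v\le\delta$, then
$$
|\nabla v|(o,0)\le\frac Cr,\qquad\text{and}\qquad v(x,0)\le v(o,0)^c\quad\text{for }x\in B_{r/2}.
$$

*Proof.* By (2) with $U=1$, we may assume $r=1$. We have $bv_t=\Delta v$, where $b=\frac1m(1-v)^{(1-m)/m}$ satisfies $0<b\le C$. Put
$$
h=-\log v>1,\qquad\ell=\log h,\qquad F=|\nabla\ell|^2 .
$$
Then
$$
b\ell_t=\Delta\ell+(1-h)F,\qquad\nabla b=\mu b\nabla\ell,\qquad\text{where }\ \mu=\frac{1-m}m\cdot\frac{v\log(1/v)}{1-v}.
$$
Fix $\delta\le\frac13$ so small that $|\mu|\le\frac1{2n}$ whenever $0<v\le\delta$.

Take the gradient of the equation for $\ell$ and pair it with $2\nabla\ell$. Bochner's formula gives
$$
\begin{aligned}
bF_t-\Delta F={}&-2|\nabla^2\ell|^2-2\mu F\Delta\ell+2\mu(h-1)F^2-2hF^2\\
&+2(1-h)\langle\nabla\ell,\nabla F\rangle-2\operatorname{Ric}(\nabla\ell,\nabla\ell).
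\end{aligned}
$$
Since $|\nabla^2\ell|^2\ge(\Delta\ell)^2/n$, the first two terms on the right add up to at most $\frac n2\mu^2F^2\le\frac12hF^2$. The third term is also at most $\frac12hF^2$. Therefore
$$
bF_t-\Delta F\le-hF^2+2h\sqrt F\,|\nabla F|+2F.\tag{5}
$$

Let $\eta=1+t-d^2$, and maximize $\eta^2F$ over the compact set $Q_1\cap\{\eta\ge0\}$. If the maximum is positive, it is attained where $0<\eta\le1$, so that $d<1$ and $t>-1$. Replacing $d$ by an upper barrier if necessary (Calabi's trick), we may assume that $\eta$ is smooth near this point. There we have
$$
|\nabla\eta|\le2,\qquad b\eta_t-\Delta\eta\le C,\qquad\frac{|\nabla F|}F=\frac{2|\nabla\eta|}\eta\le\frac4\eta .
$$
Using (5), we obtain
$$
\begin{aligned}
0\le(b\partial_t-\Delta)\log(\eta^2F)
&=\frac{bF_t-\Delta F}F+\frac{|\nabla F|^2}{F^2}+2\,\frac{b\eta_t-\Delta\eta}\eta+2\,\frac{|\nabla\eta|^2}{\eta^2}\\
&\le-hF+\frac{8h\sqrt F}\eta+\frac C{\eta^2}.
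\end{aligned}
$$
Since $h>1$, this gives $\eta^2F\le8\eta\sqrt F+C$. Hence the maximum of $\eta^2F$ is at most $C$.

On $B_{1/2}\times\{0\}$ we have $\eta\ge\frac34$, so $|\nabla\ell|\le C$ there. The first claim follows from $|\nabla v|=vh|\nabla\ell|\le|\nabla\ell|$. Integrating along a minimizing geodesic from $o$ to $x$ gives $h(x,0)\ge e^{-C}h(o,0)$, which is the second claim. ∎

The next two lemmas require no smallness of $v$.

**Lemma 2.** Let $0<r<1$ and $\tau>0$, and let $u<1$ be a solution on $\overline B_1\times[0,\tau]$. Then
$$
\int\big(1-u(\cdot,0)\big)\zeta^2\le C(m,n,r,\tau)\,\sup_{B_r}v(\cdot,\tau).
$$

*Proof.* Let $a(t)$ be the affine function with $a(0)=1$ and $a(\tau)=r^2$. Put $\xi=(a(t)-d^2)_+$ and $I(t)=\int(1-u)\xi^2$. Since $(1-u)_t=\Delta v$, inequality (4) with $\varphi=v$ and inequality (1) give
$$
I'=-\int\langle\nabla v,\nabla\xi^2\rangle+2a'\int(1-u)\xi
\ \ge\int_{\{\xi>0\}}(1-u)\Big[cr^2-\Big(C+\frac2\tau\Big)\xi\Big].
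$$
The bracket is at least $-\Lambda\xi^2$, where $\Lambda=(C+2/\tau)^2/(4cr^2)$. Thus $I'\ge-\Lambda I$, and
$$
I(0)\le e^{\Lambda\tau}I(\tau)\le Ce^{\Lambda\tau}\sup_{B_r}v(\cdot,\tau).\qquad∎
$$

**Lemma 3.** There are $K,\gamma>0$, depending only on $m$ and $n$, with the following property. Let $u<1$ be a solution on $\overline B_1\times[0,\tau]$, where $e^{-K\tau}\ge\frac12$. Put $J=\int(1-u(\cdot,0))\zeta^2$. Then
$$
u^m(\cdot,t)\ge e^{-Kt}\zeta^2\quad\text{in }B_1\qquad\text{whenever }CJ^\gamma\le t\le\tau .
$$

*Proof.* Let $p=1/m$ and $q=\min(1,p)$. Choose $K$ so large that
$$
qK(s^2/2)^p+4-10ns\ge1\qquad\text{for }0\le s\le1.\tag{6}
$$
This is possible because (6) holds automatically for $s\le3/(10n)$. Define
$$
\psi=e^{-Kt}\zeta^2,\qquad z=(\psi-u^m)_+,\qquad H=\int_0^\psi(s^p-u)_+\,ds .
$$
At each time, $z$ is Lipschitz, and it has compact support in $B_1$ because $u>0$ on $\overline B_1$. Put
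$$
E(t)=\int H,\qquad D(t)=\int\big(|\nabla z|^2+z\big).
$$
The function $H$ is nonnegative and vanishes exactly where $u^m\ge\psi$. So we must show that $E(t)=0$ for $t\ge CJ^\gamma$.

Where $z>0$, apply (1) with $\alpha=p$ and $s=u^m/\psi$. Since $z\le\psi\le1$, this gives
$$
q\psi^{p-1}z\le\psi^p-u\le C\psi^{p-1}z\le Cz^q.\tag{7}
$$
Also $H\le z(\psi^p-u)_+$. It follows that $H\le Cz^{1+q}$ and $H\le\zeta^2(1-u)$. In particular $E(0)\le J$.

Next, $H$ is a $C^1$ function of $(u,\psi)$, and by (7),
$$
H_t=\psi_t(\psi^p-u)_+-zu_t\le-qK\psi^pz-z\Delta u^m .
$$
Integrate by parts, using $\nabla u^m=\nabla\psi-\nabla z$ on $\{z>0\}$. Then apply (4) with $a=1$ and $\varphi=z$:
$$
\begin{aligned}
E'&\le-qK\int\psi^pz-\int|\nabla z|^2+\int\langle\nabla z,\nabla\psi\rangle\\
&\le-\int|\nabla z|^2-\int\big[qK\psi^p+e^{-Kt}(8-10n\zeta)\big]z\ \le\ -D .
\end{aligned}
$$
The last step uses $\frac12\le e^{-Kt}\le1$ and (6).

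Let $\theta=q/(2\chi-1)\in(0,1)$. Hölder's inequality, (3) and $z^2\le z$ give
$$
E\le C\int z^{1+q}\le C\Big(\int z\Big)^{1-\theta}\Big(\int z^{2\chi}\Big)^\theta\le CD^{1+(\chi-1)\theta}.
$$
Write the last exponent as $1/(1-\gamma)$, with $\gamma\in(0,1)$. Then $E'\le-cE^{1-\gamma}$. Thus $E$ is nonincreasing, and $(E^\gamma)'\le-c\gamma$ as long as $E>0$. Hence $E(t)=0$ for $t\ge J^\gamma/(c\gamma)$. ∎

## 4. From a point to a cylinder

With $\delta$ from Lemma 1 and $K$ from Lemma 3, fix $\rho=\rho(m,n)\in(0,\frac14)$ such that
$$
e^{-9K\rho^2}(1-4\rho^2)^2\ge1-\delta .\tag{8}
$$
In particular, $e^{-9K\rho^2}\ge\frac12$.

**Proposition 4.** There is $\varepsilon=\varepsilon(m,n)\in(0,\delta)$ with the following property. Let $t_1\ge0$, let $u<1$ be a solution on $\overline B_1\times[-1,t_1]$, and put
$$
Z_r=\overline B_r\times\big[-r^2,\min(r^2,t_1)\big].
$$
If $v(o,0)\le\varepsilon$, then $v\le\delta$ on $Z_{2\rho}$.

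*Proof.* Since $\varepsilon<\delta$, continuity gives $v\le\delta$ on $Z_{2^{-j}\rho}$ for some integer $j\ge0$. So it suffices to prove that, for every $0<r\le\rho$,
$$
v\le\delta\ \text{ on }Z_r\quad\Longrightarrow\quad v\le\delta\ \text{ on }Z_{2r}.
$$
Scaling (2), with $U=1$ and length factor $r/\rho\le1$, preserves the hypotheses of the proposition, with a new $t_1$. We may therefore assume $r=\rho$.

Since $Q_\rho\subset Z_\rho$, Lemma 1 gives $v(\cdot,0)\le\varepsilon^c$ on $B_{\rho/2}$. Lemma 2, applied with radius $\rho/2$ on the time interval $[-5\rho^2,0]$, then gives
$$
J:=\int\big(1-u(\cdot,-5\rho^2)\big)\zeta^2\le C\varepsilon^c .
$$
Fix $\varepsilon=\varepsilon(m,n)<\delta$ so small that this bound makes the waiting time $CJ^\gamma$ of Lemma 3 at most $\rho^2$.

Apply Lemma 3 on the time interval $[-5\rho^2,\min(4\rho^2,t_1)]$, whose length is at most $9\rho^2$. It yields
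$$
u^m\ge e^{-9K\rho^2}\zeta^2\qquad\text{for }-4\rho^2\le t\le\min(4\rho^2,t_1).
$$
By (8), $u^m\ge1-\delta$ on $Z_{2\rho}$, as required. ∎

## 5. Proof of the theorem

Let $\sigma=(1-\varepsilon)^{1/m}\in(0,1)$. Fix $\beta=\beta(m,n)\ge m$ so large that
$$
2\sigma^\beta\le\rho\qquad\text{and}\qquad2\sigma^{\beta+(1-m)/2}\le\rho.\tag{9}
$$

**Claim.** If $\operatorname{Ric}\ge-1$ and $u<1$ is a solution on $Q_2$, then $|\nabla u^\beta|(o,0)\le C$.

*Case 1: $u(y,s)\ge\sigma$ at some point $(y,s)\in Q_\rho$.* Then $v(y,s)\le\varepsilon$, and $\overline B_1(y)\times[s-1,0]\subset Q_2$. Apply Proposition 4 with centre $(y,s)$ and $t_1=-s\le\rho^2$. It gives
$$
v\le\delta\quad\text{on }\ \overline B_{2\rho}(y)\times[s-4\rho^2,0]\supset Q_\rho .
$$
By Lemma 1, $|\nabla u^m|(o,0)\le C/\rho$. Since $u<1$ and $\beta\ge m$, we have $|\nabla u^\beta|\le\frac\beta m|\nabla u^m|$, and the claim follows.

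*Case 2: $u<\sigma$ on $Q_\rho$.* Rescale by (2) with $U=\sigma$ and $r=\sigma^\beta$. By (9), the new cylinder $Q_2$ corresponds to a subset of the old $Q_\rho$. So the hypotheses of the claim hold again. The rescaling leaves $|\nabla u^\beta|(o,0)$ unchanged, because $rU^{-\beta}=1$, and it multiplies $u(o,0)>0$ by $1/\sigma$. As $u(o,0)$ must stay below $1$, we reach Case 1 after finitely many rescalings. This proves the claim.

Now let $M$ and $u$ be as in the theorem. Since $u$ is positive and $C^{2,1}$, it is smooth for $t<t_0$ by standard interior regularity, which we use only qualitatively. Since $\nabla u^\beta$ is continuous up to $t=t_0$, it suffices to consider $x\in B_R(x_0)$ and $t_0-T/2<t<t_0$. Put
$$
U=2A,\qquad r=\min\Big\{\frac R2,\ \frac1{\sqrt k},\ \sqrt{U^{m-1}T/8}\Big\},
$$
omitting the middle entry if $k=0$. Then $kr^2\le1$ and
$$
\overline B_{2r}(x)\times[t-4U^{1-m}r^2,t]\subset B_{2R}(x_0)\times(t_0-T,t_0).
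$$
Take $o=x$, translate the time $t$ to $0$, and rescale by (2). The claim applies to the rescaled solution and gives
$$
|\nabla u^\beta|(x,t)\le\frac{CU^\beta}r\le CA^\beta\left(\frac1R+\sqrt k+\frac{A^{(1-m)/2}}{\sqrt T}\right).\qquad∎
$$

Taking $k=0$ and letting $R,T\to\infty$ recovers the Liouville theorem of [12]. A bounded positive ancient solution on a connected complete manifold with $\operatorname{Ric}\ge0$ has $\nabla u=0$, hence also $u_t=0$, and is constant.
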